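\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Qbar}{\bar{\Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\keywords{P\'olya-Carlson dichotomy, algebraic function, Weil height, Royals-Ward problem}
\subjclass[2020]{Primary: 11J25, 13F25. Secondary: 11B37, 30B30.}

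\begin{document}
\title[Perturbation of algebraic functions]{Perturbation of algebraic functions by sequences of small height and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sum a_nx^n\in\Qbar[[x]]$ be an algebraic power series, and let $f(n)$ be a sequence in a number field with Weil height $o(n)$. We prove that $\sum f(n)a_nx^n$ is either D-finite or the sum of a D-finite series and a series whose circle of convergence is a natural boundary, and we determine when each case occurs. This extends a theorem of Baril Boudreau, Holmes, and Nguyen in three ways: rational series are replaced by algebraic ones, no stability is assumed, and $f$ need not have any structure on arithmetic progressions. As an application, we answer a question of Royals and Ward for every linear recurrence sequence when the set of primes, or its complement, is finite or sufficiently thin.
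\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
We begin with an application, and postpone the main result to the next section. For a set $S$ of primes and $m\in\Q^*$, write $|m|_S=\prod_{p\in S}|m|_p$, and put $|0|_S=0$. To a linear recurrence sequence $(u_n)_{n\geq0}$ of integers, Royals and Ward \cite[Appendix]{BC18} attach its adelic perturbation
$$F_{u,S}(x)=\sum_{n}|u_n|_S\,|u_n|\,x^n.$$
Series of this kind count periodic points of automorphisms of compact groups \cite{BMW14}.

\begin{question}[Royals-Ward]\label{q:RW}
If $F_{u,S}$ is not rational, must it have a natural boundary?
\end{question}

Royals and Ward consider finite sets $S$ and sequences of a special shape. Baril Boudreau, Holmes, and Nguyen \cite[Corollary~4.4]{BHN} prove the dichotomy for the signed series $\sum|u_n|_Su_nx^n$ when $S$ is finite and $(u_n)$ is stable at infinity and at each prime of $S$. They leave infinite sets open. Let us call a set of primes \emph{thin} if it has $o(\log X/\log\log X)$ elements up to $X$.

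\begin{theorem}\label{thm:RW}
Suppose that $S$ or its complement is thin. Then Question~\ref{q:RW} has an affirmative answer for every $(u_n)$. More precisely, if $F_{u,S}$ is not rational, it is the sum of a rational function and a series whose circle of convergence is a natural boundary. If $(u_n)$ is non-degenerate, the rational summand can be taken to be $0$.
\end{theorem}

Here non-degenerate means that no ratio of two distinct characteristic roots is a root of unity.

The main theorem of \cite{BHN} concerns $\sum f(n)a_nx^n$, where $\sum a_nx^n$ is rational and stable and $f$ is an almost quasi-polynomial. The last condition says that $f$ has sublinear height and is given by polynomials on congruence classes whose total density tends to $1$. Our main result, Theorem~\ref{thm:main}, keeps only a weakened form of the height condition, and allows $\sum a_nx^n$ to be any algebraic series. The other closely related result is the criterion of Bell, Gunn, Nguyen, and Saunders \cite[Theorem~1.2]{BGNS}. It requires all the conjugate series to converge in the unit disk and the common denominators, outside a sparse set, to grow subexponentially. For $\sum f(n)a_nx^n$ these requirements usually fail, even after rescaling $x$.

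We end with a few words on the method. The proof in \cite{BHN} uses the congruence classes to continue the series around its circle of convergence, and then applies the Subspace Theorem to the characteristic roots of $(a_n)$. Neither step is available here. Instead, we use Siegel's lemma to construct a recurrence which $f(n)a_n$ satisfies on one long interval, and we show by induction that it persists up to an exponentially small error. Constructions of this kind go back to Waldschmidt \cite{Wal78} and Perelli-Zannier \cite{PZ84}. We remove exceptional indices with polynomial multipliers, an idea of Bell-Nguyen-Zannier \cite{BNZ} also used in \cite{BGNS}. Since $a_n$ typically has linear height, Liouville's inequality cannot drive the induction. The main new ingredient is Proposition~\ref{prop:dioph}, a lower bound for linear forms in consecutive coefficients of an algebraic function which holds outside a set of small density.

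\section{Perturbation by a function of small height}
Let $\N$ be the set of positive integers and $\N_0=\N\cup\{0\}$. We regard $\Qbar$ as a subfield of $\C$. The phrase \emph{almost all $n$} means all $n$ outside a set of density zero. A \emph{periodic set} is a finite union of congruence classes in $\N_0$. A series is D-finite if it satisfies a non-trivial linear differential equation over $\C(x)$, and its coefficients then form a P-recursive sequence. Algebraic series are D-finite, P-recursive sequences form a ring, and a D-finite series has finitely many singularities.

Let $K$ be a number field of degree $d$. We normalize each $|\cdot|_v$ to extend a standard absolute value of $\Q$. For a matrix or vector $X$ over $K$, let $\|X\|_v$ be the largest absolute value of an entry, and put
$$h(X)=\frac1d\sum_v[K_v:\Q_v]\log\max\{1,\|X\|_v\}.$$
We omit $v$ for the absolute value of $\C$. The conjugates of the entries of $X$, and their least common denominator, are bounded by $e^{dh(X)}$. Liouville's inequality states that $|y|_v\geq e^{-dh(y)}$ for $y\in K^*$; see \cite[Chapter~1]{BG06}.

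\begin{definition}\label{def:small}
A function $f:\N_0\to\Qbar$ has small height if:
\begin{itemize}
\item[(H1)] its values lie in a number field, and
\item[(H2)] $h(f(n))=O(n)$, and $h(f(n))=o(n)$ along a set of density one.
\end{itemize}
\end{definition}

\begin{example}
Every function with finite image has small height. So does every almost quasi-polynomial. By \cite[Definition~2.11]{BHN}, this is a function satisfying (H1) and $h(f(n))=o(n)$ for which there are moduli $d_1<d_2<\ldots$ such that $f$ is eventually a polynomial on all but $o(d_i)$ of the classes modulo $d_i$.
\end{example}

\begin{definition}
A function $f:\N_0\to\Qbar$ is quasi-rational if there are $q\in\N$ and $\phi_0,\ldots,\phi_{q-1}\in\Qbar(z)$ such that $f(n)=\phi_j(n)$ for all large $n\equiv j\bmod q$. It is a quasi-polynomial if the $\phi_j$ are polynomials.
\end{definition}

\begin{definition}
A series $\sum a_nx^n$ with radius of convergence $R\in(0,\infty)$ is stable if $|a_n|^{1/n}\to1/R$.
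\end{definition}

For rational series this agrees with the notion in \cite{BHN}, by \cite[Corollary~3.2]{BHN}. We can now state the main result.

\begin{theorem}\label{thm:main}
Let $A(x)=\sum a_nx^n\in\Qbar[[x]]$ be algebraic over $\Qbar(x)$, let $f$ have small height, and put $F(x)=\sum f(n)a_nx^n$. There is a quasi-rational function $f^*$ such that either
\begin{itemize}
\item[(i)] the series $\sum(f(n)-f^*(n))a_nx^n$ has a finite positive radius of convergence and its circle of convergence is a natural boundary, or
\item[(ii)] $f(n)a_n=f^*(n)a_n$ for all large $n$.
\end{itemize}
Case (ii) occurs if and only if $F$ is D-finite. One can choose $f^*$ to agree with $f$ at almost all elements of a periodic set, and to vanish outside that set.

If moreover $A$ is stable with radius of convergence $R$ and $h(f(n))=o(n)$, then the circle of radius $R$ is a natural boundary of $F$ unless $f$ is quasi-rational.
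\end{theorem}

\begin{remark}\label{rem:recover}
An almost quasi-polynomial is eventually a polynomial on some subprogression of any given congruence class. Hence it is quasi-rational only if it is a quasi-polynomial, and the last assertion contains \cite[Theorem~2.14]{BHN}. The example in \cite[Remark~2.16]{BHN} shows that without stability one cannot always take $f^*=0$ in (i).
\end{remark}

\begin{remark}
The bound $o(n)$ cannot be replaced by $\epsilon n$ for any $\epsilon>0$. Take $a_n=1$ and $f(n)=(1-2^{-1-\lfloor n/k\rfloor})^{-1}$, so that $h(f(n))\leq(1+n/k)\log2$. Then
$$F(x)=(1+x+\cdots+x^{k-1})\sum_{j\geq0}\frac{1}{2^{j}-x^k}$$
is meromorphic on $\C$ with infinitely many poles, which excludes both (i) and (ii). Condition (H1) is also needed. If $f(n)$ is a root of unity within $1/n!$ of $\exp(2^{-n}\sqrt{-1})$, then $h(f(n))=0$ and $\sum f(n)x^n$ is again meromorphic with infinitely many poles.
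\end{remark}

\section{A diophantine inequality for algebraic functions}\label{sec:dioph}
A complex sequence is \emph{negligible} if it is $O(e^{-cn})$ for some $c>0$. Suppose $\sum u_nx^n$ converges in the open unit disk. The \emph{singular points} of $(u_n)$ are the points of the unit circle across which this series does not extend holomorphically. There are none exactly when $(u_n)$ is negligible. Let $\cH$ be the space of such sequences with finitely many singular points. It contains every P-recursive sequence bounded by $e^{o(n)}$. Put $\omega(t)=t\log(e/t)$. This function increases on $(0,1]$ and tends to $0$ with $t$.

\begin{lemma}\label{lem:system}
Let finitely many algebraic series in $\Qbar[[x]]$ be given. There are a number field $K$, integers $r\geq1$ and $n_1\geq2$, and $M\in\mathrm{GL}_r(K(z))$ with the following properties. For $n\geq n_1$, the matrix $M(n)$ is defined and invertible, and for each given series $\sum u_nx^n$ the column vector $Y(n)=(u_n,\ldots,u_{n+r-1})^{T}$ satisfies $Y(n+1)=M(n)Y(n)$. Moreover:
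\begin{itemize}
\item[(a)] This system has a fundamental matrix $\Psi(n)\diag(\rho_1^n,\ldots,\rho_r^n)$, where $\rho_i>0$, the entries of $\Psi$ are P-recursive, and $\|\Psi(n)^{\pm1}\|\leq e^{o(n)}$.
\item[(b)] Put $M_k(z)=M(z+k-1)\cdots M(z)$. Then $h(M_k(n))=O(n\,\omega(k/n))$ uniformly for $n\geq n_1$ and $1\leq k\leq n$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\theta=x\,d/dx$. The conjugates of the given series, together with $1/(1-x)$, span the solution space of a differential operator $\cL$ over $\Qbar(x)$, of order $\nu$ say. All its solutions are algebraic, so at $0$ and $\infty$ it is at worst regular singular, with rational exponents. After clearing denominators, $\cL=\sum_{i=0}^rx^ip_i(\theta)$, where $r\geq1$, $\deg p_i\leq\nu$, and $p_0,p_r$ have degree $\nu$ and only rational roots. Put $Q_i(z)=p_{r-i}(z+i)$. Then $\cL(\sum u_nx^n)$ is a polynomial if and only if
\begin{equation}\label{eq:rec}
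Q_r(n)u_{n+r}+\cdots+Q_0(n)u_n=0
\end{equation}
for all large $n$. Let $M$ be the companion matrix of \eqref{eq:rec}, and let $n_1\geq2$ exceed the roots of $Q_0Q_r$. Note that $\det M=\pm Q_0/Q_r$.

(a) Perron's theorem \cite{Per21} applies to a monic recurrence whose coefficients converge and whose last coefficient never vanishes. It gives a basis of solutions with $\limsup|u_n^{(i)}|^{1/n}=\rho_i$, where the $\rho_i$ are the moduli of the roots of the limiting characteristic polynomial, counted with multiplicity. This defines $\Psi$, and $\|\Psi(n)\|\leq e^{o(n)}$. Since $|\det M(n)|\to\rho_1\cdots\rho_r\neq0$, we have $|\det\Psi(n)|=e^{o(n)}$, which bounds the inverse.

(b) Below, $C$ denotes constants independent of $n$, $k$, and the place. After scaling, the $Q_i$ have algebraic integer coefficients, and each of $Q_0,Q_r$ is a constant times a product of $\nu$ factors $\ell z+\beta$, with $\ell\in\N$ fixed and $\beta\in\Z$. We may take the constant for $Q_r$ in $\N$. For a prime $p\nmid\ell$, counting the multiples of each power of $p$ gives, for all $k\geq1$,
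\begin{equation}\label{eq:legendre}
0\leq\ord_p\prod_{i=n}^{n+k-1}(\ell i+\beta)-\ord_p(k!)\leq\frac{C\log(n+k)}{\log p}.
\end{equation}

Let $\Phi(n)$ be the fundamental matrix with $\Phi(n_1)=I$. Each column comes from a series $U\in K[[x]]$ for which $\cL U$ is a polynomial. By variation of constants, $U=\sum y_iw_i$, where the $y_i$ and $w_i$ are Puiseux series over $\Qbar$ and the $y_i$ and $w_i'$ are algebraic. By Eisenstein's theorem, the coefficients of the $y_i$ and $w_i'$ are integral outside finitely many places. Passing from $w_i'$ to $w_i$ divides the coefficient of $x^\mu$ by $\mu$. Hence there is a finite set $S_1$ of primes, containing those dividing $\ell$, such that $\|\Phi(n)\|_v\leq n^C$ whenever $v\mid p$ and $p\notin S_1$. After enlarging $S_1$, \eqref{eq:legendre} also gives $|\det\Phi(n)|_v\geq n^{-C}$ at these places. Therefore
\begin{equation}\label{eq:goodp}
\|M_k(n)\|_v=\|\Phi(n+k)\Phi(n)^{-1}\|_v\leq n^C\qquad(v\mid p,\ p\notin S_1,\ k\leq n).
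\end{equation}

The archimedean places contribute $O(k)$ to $h(M_k(n))$, because $M(n)$ is bounded at each of them. The integer $\Pi=\prod_{i=n}^{n+k-1}Q_r(i)$ is a denominator of $M_k(n)$. We use \eqref{eq:goodp} for the primes $p\leq k$ outside $S_1$, and $\Pi$ for all other primes:
$$h(M_k(n))\leq Ck+C\pi(k)\log n+\log\Pi-\sum_{p\leq k,\ p\notin S_1}\ord_p(\Pi)\log p.$$
Here $\log\Pi\leq\nu k\log n+Ck$, and by \eqref{eq:legendre} the sum is at least $\nu k\log k-Ck$. Chebyshev's bound gives $\pi(k)\log n\leq Ck+k\log(n/k)$. This proves (b).
\end{proof}

\begin{corollary}\label{cor:span}
Let $u^{(1)},\ldots,u^{(l)}\in\cH$ be the coefficient sequences of algebraic series in $\Qbar[[x]]$. For $c\in\C^l$ put $u^c=\sum c_iu^{(i)}$.
\begin{itemize}
\item[(a)] The $c$ for which $u^c$ is negligible form a subspace defined over $\Qbar$.
\item[(b)] If this subspace is zero, there is $k$ such that $\max_{0\leq i<k}|u^c_{n+i}|\geq\|c\|e^{-o(n)}$ uniformly in $c$.
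\end{itemize}
\end{corollary}

\begin{proof}
Each singular point $\xi$ is algebraic, and the Puiseux expansions of the series in $1-x/\xi$ have algebraic coefficients. Holomorphy at $\xi$ means that the terms with exponent outside $\N_0$ cancel. This proves (a).

For (b), write the vector of consecutive terms of $u^c$ as $\Psi(n)\diag(\rho_i^n)c'$, where $c'$ depends linearly on $c$. By hypothesis, the map $c\mapsto(c'_i)_{\rho_i\geq1}$ is injective. Now use the bound for $\Psi(n)^{-1}$.
\end{proof}

The next lemma uses an interpolation determinant, in the manner of Bombieri-Pila \cite{BP89} and Laurent \cite{Lau91}. By Dirichlet's approximation theorem, an integer $q$ as in its statement exists among the multiples of any given positive integer.

\begin{lemma}\label{lem:local}
Let $K$ be a number field and $\eta\in(0,1)$. There is $\tau\in(0,1)$ with the following property. Let $E\subset\cH$ be finite, let $c>0$, and let $q\in\N$ satisfy $|\arg\xi^q|\leq\tau/4$ for all singular points $\xi$ of members of $E$. Fix a sufficiently small $\delta>0$, let $N$ be sufficiently large, and put $m=\lfloor\delta N\rfloor$.

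Let $u,\tilde u$ be any linear combinations of $E$ with coefficients of modulus at most $N^2$. Let $n_0\in[N,2N]$ and $T\subseteq\{n_0+qi:0\leq i<m\}$. Suppose that $y_n\in K$ satisfy
$$h(y_n)\leq m,\qquad|u_n|\geq e^{-m},\qquad|u_ny_n-\tilde u_n|\leq e^{-cN}\qquad(n\in T).$$
Then there is $\phi\in K(z)$ of degree at most $\eta m$ such that $y_n=\phi(n)$ for all but at most $2\eta m$ elements $n$ of $T$.
\end{lemma}

\begin{proof}
Let $d=[K:\Q]$ and choose $\tau$ with $\frac\eta2\log(1/\tau)>12+6d$. Put $\sigma=\tau/(4q)$. We compute $u_n$ from its generating series $U$ by Cauchy's formula. At arguments within $\sigma$ of a singular point, the contour follows the circle of radius $e^{-\min\{\sigma,\delta/8\}}$. Elsewhere it follows the circle of radius $e^{c_1}$, where $c_1\in(0,\sigma]$ is small and independent of $\delta$. The arcs are joined by radial segments.

The outer arcs contribute $O(N^2e^{-c_1N})$ for $n\geq N$. On the remaining part $\Gamma$ we have $x^{-q}=e^{s(x)}$ with $|s(x)|\leq\tau$. Thus $u_{n_0+qi}=\psi(i)+O(N^2e^{-c_1N})$, where
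$$\psi(t)=\frac1{2\pi\sqrt{-1}}\int_\Gamma U(x)x^{-n_0-1}e^{ts(x)}\,dx.$$
The function $\psi$ is entire, and $|\psi(t)|\leq e^{3m/2}$ for $|t|\leq m/\tau$. Define $\tilde\psi$ from $\tilde u$ in the same way.

Put $D=\lfloor\eta m\rfloor$. There is nothing to prove unless $|T|\geq2D$, so in particular $2D\leq m$. Consider the matrix with $2D$ columns whose row of index $n=n_0+qi\in T$ has the entries $\binom ik$ and $\binom iky_n$ for $0\leq k<D$. Let $\Delta$ be a minor of size $2D$. Each row has height at most $2m$, so $h(\Delta)\leq6Dm$.

Multiply each row of this minor by $u_n$. The entries become $\chi_l(i)+e_{il}$, where $\chi_l(t)$ runs over the functions $\binom tk\psi(t)$ and $\binom tk\tilde\psi(t)$. If $\delta$ is small, then $|e_{il}|\leq\tau^m\leq\tau^{2D}$. Put
$$\Theta(\zeta)=\det\big(\chi_l(\zeta i)+\zeta^{2D}e_{il}\big).$$
For $j<2D$, the coefficient of $\zeta^j$ in any column is a multiple of the vector $(i^j)_i$. By multilinearity, $\Theta$ vanishes at $0$ to order at least $\binom{2D}2$. For $|t|\leq m/\tau$ we have $|\binom tk|\leq(2m/\tau)^k/k!\leq e^{2m}\tau^{-k}$. Hence $|\Theta|\leq(2D)!\,e^{8Dm}\tau^{-D(D-1)}$ on $|\zeta|=1/\tau$. The Schwarz lemma and the choice of $\tau$ give
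$$|\Delta|\leq e^{2Dm}|\Theta(1)|\leq e^{12Dm}\tau^{D^2}<e^{-6dDm}.$$
So $\Delta=0$ by Liouville's inequality.

The columns are therefore dependent. This gives $P,Q\in K[z]$ of degree less than $D$, not both zero, with $Q(n)y_n=P(n)$ on $T$. Since $|T|\geq2D$, we have $Q\neq0$, and we take $\phi=P/Q$.
\end{proof}

The following fact is familiar from the theory of hypergeometric solutions of recurrences; compare \cite{Pet92}.

\begin{lemma}\label{lem:degree}
Let $B\in\mathrm{GL}_k(\C(z))$ and $q\in\N$. The vectors $w\in\C[z]^k$ with coprime entries such that $w(z+q)$ is proportional to $B(z)w(z)$ have bounded degree.
\end{lemma}

\begin{proof}
Put $\sigma w=B(z)^{-1}w(z+q)$. Choose a maximal independent family $w_1,\ldots,w_l\in\C(z)^k$ with $\sigma w_i=\phi_iw_i$ for some $\phi_i\in\C(z)^*$. Rescale it so that $\phi_i=\phi_j$ whenever $\phi_i/\phi_j$ has the form $g(z+q)/g(z)$. If $\sigma w=\phi w$, then $w=\sum g_iw_i$ with $g_i(z+q)\phi_i=\phi g_i$. When $g_ig_j\neq0$, it follows that $\phi_i=\phi_j$ and that $g_i/g_j$ is periodic, hence constant. So $w$ is proportional to a $\C$-linear combination of the $w_i$.
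\end{proof}

For the rest of this section, let $\sum a_nx^n\in\Qbar[[x]]$ be algebraic with radius of convergence $1$. Let $M$ and $Y(n)=(a_n,\ldots,a_{n+r-1})^T$ be as in Lemma~\ref{lem:system}. By part (a) of that lemma, $\|Y(n)\|=e^{o(n)}$. Let $L$ be a common multiple of the orders of the roots of unity among the ratios of singular points of $(a_n)$. For each class $j$ modulo $L$, define a $\C[z]$-module of row vectors by
$$\cN_j=\{\lambda\in\C[z]^r:\ \lambda(n)Y(n)\text{ is negligible on }n\equiv j\bmod L\}.$$

\begin{lemma}\label{lem:subprog}
If $\lambda(n)Y(n)$ is negligible on an infinite subprogression of the class $j$ modulo $L$, then $\lambda\in\cN_j$.
\end{lemma}

\begin{proof}
The singular points of $U(y)=\sum_i\lambda(j+Li)Y(j+Li)y^i$ are $L$-th powers of singular points of $(a_n)$. So no two distinct ones have a root of unity as their ratio. The restriction of $U$ to a class $i_0$ modulo $k$ is $k^{-1}\sum_{\zeta^k=1}\zeta^{-i_0}U(\zeta y)$, and the summands have disjoint sets of singular points. If the sum has no singular point, neither does $U$.
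\end{proof}

Let $s_j$ be the rank of $\cN_j$. By Corollary~\ref{cor:span}(a), we can fix $s_j$ independent elements $\lambda_{j,1},\ldots,\lambda_{j,s_j}$ of $\cN_j$ with algebraic coefficients. Let $K$ be any number field over which these vectors and $M$ are defined. For $n\equiv j\bmod L$, let $V_n\subseteq K^r$ be the span of the $\lambda_{j,i}(n)$. For large $n$ it has dimension $s_j$, and by Cramer's rule the coordinates of $b\in V_n$ in this basis are at most $n^{O(1)}\|b\|$. So there is $c_0>0$ such that
\begin{equation}\label{eq:Vn}
|bY(n)|\leq\|b\|e^{-2c_0n}\qquad\text{for all large $n$ and all $b\in V_n$.}
\end{equation}
For most $n$, this is the only way in which a form of small height can be exponentially small at $Y(n)$:

\begin{proposition}\label{prop:dioph}
For all $c,\eta>0$ there is $\epsilon>0$ such that the set of $n$ for which some $b\in K^r\setminus V_n$ satisfies
$$h(b)\leq\epsilon n\quad\text{and}\quad|bY(n)|\leq e^{-cn}$$
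has upper density at most $\eta$.
\end{proposition}

\begin{proof}
We may assume $c\leq c_0$. Fix a class $j$ modulo $L$. For $n\in[N,2N]$, let $\Lambda(n,\epsilon)$ be the span of the $b\in K^r$ with $h(b)\leq\epsilon N$ and $|bY(n)|\leq e^{-cN}$. It contains $V_n$ when $N$ is large. Put
$$\mu_s=\lim_{\epsilon\to0}\limsup_{N\to\infty}\frac1N\#\{n\in[N,2N]:\ n\equiv j\bmod L,\ \dim\Lambda(n,\epsilon)\geq s\}.$$
By dyadic decomposition, it suffices to prove that $\mu_{s_j+1}=0$. Suppose not, and let $s>s_j$ be maximal with $\mu_s>0$.

\textbf{Step 1:} we show that the spaces of small forms are carried into one another by the recurrence.

Since $\mu_{s+1}=0$, there is $\epsilon_1>0$ such that, for all large $N$, at most $\mu_sN/4$ of the $n$ under consideration have $\dim\Lambda(n,\epsilon_1)>s$. Hence there are a sequence of integers $N\to\infty$, numbers $\epsilon_N\to0$, and sets $T\subseteq[N,2N]$ in the class $j$ with $|T|\gg N$, such that
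$$\Lambda_n:=\Lambda(n,\epsilon_N)=\Lambda(n,\epsilon_1)\quad\text{has dimension $s$ for every $n\in T$.}$$
All asymptotic notation in the rest of the proof refers to this sequence.

By Lemma~\ref{lem:system}(b), there is $\delta_1>0$ such that $h(M_k(n))\leq\epsilon_1N/2$ for $n\in[N,2N]$ and $k\leq\delta_1N$. Shrink $T$ so that it lies in an interval of length $\delta_1N$, keeping $|T|\gg N$. Since $bM_k(n)Y(n)=bY(n+k)$, we obtain
$$\Lambda_{n+k}M_k(n)=\Lambda_n\qquad\text{whenever $n,n+k\in T$.}$$
We use this rule to define $\Lambda_n$ for all $n\geq N$. Call $n$ \emph{near} $T$ if it exceeds an element of $T$ by a bounded non-negative amount. For such $n$, the space $\Lambda_n$ has a basis of vectors $b$ with $h(b)=o(N)$ and $|bY(n)|\leq e^{-cN}$. Cramer's rule and Liouville's inequality then give
\begin{equation}\label{eq:smallspace}
|bY(n)|\leq\|b\|e^{-cN+o(N)}\qquad(n\text{ near }T,\ b\in\Lambda_n\otimes\C).
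\end{equation}
In particular $s<r$, because $\|Y(n)\|=e^{o(N)}$.

Put $t=r-s$ and $k=\binom rt$. The annihilators of the $\Lambda_n$ have Pl\"ucker vectors $W(n)\in\bigwedge^tK^r=K^k$, which we can normalize so that $W(n+1)=(\bigwedge^tM(n))W(n)$. Choose a linear form $\ell$ with integer coefficients in $[0,3N]$ such that $\ell(W(n))\neq0$ for all $n\in[N,3N]$. The coordinates of $W(n)$ are proportional to the signed maximal minors of a basis of $\Lambda_n$. Therefore
$$y_n:=W(n)/\ell(W(n))\quad\text{has height $o(N)$ for $n$ near $T$.}$$

\textbf{Step 2:} we approximate $y_n$ by quotients of sequences in $\cH$.

Put $\Omega=\bigwedge^t\Psi$. Its entries lie in $\cH$, and $\|\Omega(n)^{\pm1}\|\leq e^{o(n)}$. By Lemma~\ref{lem:system}(a), we can write $W(n)=\Omega(n)\sum_\rho\rho^nv_\rho$. Here $\rho$ runs over a fixed finite set of positive numbers, and the $v_\rho\in\C^k$ depend on $N$ but not on $n$.

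The affine functions $n\mapsto\log\|\rho^nv_\rho\|$, for $v_\rho\neq0$, have distinct slopes. For any $\kappa>0$, the largest of them therefore exceeds the others by $\kappa N$ at all but $O(\kappa N+1)$ integers $n$. Take $\kappa$ small and shrink $T$ again. We may then assume that $|T|\geq\eta_1N$ for a fixed $\eta_1\in(0,1)$, and that the same $\rho$ dominates by $\kappa N$ throughout $T$. Put $U(n)=\Omega(n)v_\rho/\|v_\rho\|$. For $n$ near $T$ we have
$$W(n)/\|\rho^nv_\rho\|=U(n)+O(e^{-\kappa N/2}),\qquad\|U(n)\|=e^{o(N)}.$$
Since $\|y_n\|\leq e^{o(N)}$, it follows that
\begin{equation}\label{eq:approx}
\|\ell(U(n))y_n-U(n)\|\leq e^{-\kappa N/3}\quad\text{and}\quad|\ell(U(n))|\geq e^{-o(N)}.
\end{equation}

\textbf{Step 3:} we show that along a progression, $W(n)$ is proportional to a polynomial vector of bounded degree.

We use Lemma~\ref{lem:local} with $\eta_2=\eta_1/(20k)$ in place of $\eta$, with $\kappa/3$ in place of $c$, and with the entries of $\Omega$ as $E$. Choose $q$ divisible by $L$ and $\delta<1/(2q)$. The interval $[N,2N]$ is covered by at most $3N/m$ progressions which start in it and have difference $q$ and $m$ terms. One of them, say $I$, contains at least $\eta_1m/3$ elements of $T$.

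By \eqref{eq:approx}, the lemma applies to each coordinate of $y_n$ on $I\cap(T\cup(T+q))$. After clearing denominators, we get $w\in K[z]^k$, with coprime entries and degree at most $k\eta_2m$, such that $w(n)$ is proportional to $W(n)$ at all but $2k\eta_2m$ points of this set.

Put $B=\bigwedge^tM_q$. The $2\times2$ minors of the matrix $(w(z+q),B(z)w(z))$ have numerators of degree at most $2k\eta_2m+O(1)$. They vanish at no fewer than $\eta_1m/3-4k\eta_2m-1$ points, so they vanish identically. By Lemma~\ref{lem:degree}, $\deg w\leq D_0$ with $D_0$ independent of $N$. Choose $n^*\in T$ at which $w$ and $W$ are proportional. They are then proportional at $n^*+qi$ for every $i\geq0$.

\textbf{Step 4:} we reach a contradiction.

Fix $r-s_j$ standard basis vectors which, together with the $\lambda_{j,i}$, form a basis of $\C(z)^r$. Let $X$ be the space of their linear combinations with coefficients in $\C[z]$ of degree at most $tD_0$. This space is finite-dimensional and independent of $N$, and $X\cap\cN_j=0$.

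At each point $n=n^*+qi$, contraction with $w(n)$ is a linear map on row vectors with kernel $\Lambda_n\otimes\C$. So contraction with $w(z)$ has rank $t$ over $\C(z)$. Since $t<r-s_j$, Cramer's rule gives a non-zero $\lambda\in X$ in its kernel. Normalize the largest coefficient of $\lambda$ to have modulus $1$. By \eqref{eq:smallspace}, for every fixed $i\geq0$,
\begin{equation}\label{eq:toosmall}
|\lambda(n^*+qi)Y(n^*+qi)|\leq e^{-cN+o(N)}.
\end{equation}

Passing to a subsequence, we may assume that $n^*\bmod q$ is fixed. By Lemma~\ref{lem:subprog}, no non-zero element of $X$ gives a negligible sequence on this class. By Corollary~\ref{cor:span}(b), the left side of \eqref{eq:toosmall} is then at least $e^{-o(N)}$ for some bounded $i$. This is the desired contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:RW}}
We use the Fabry-P\'olya gap theorem \cite{Pol29}. The maximal density of $Z\subseteq\N_0$ is
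$$\lim_{\delta\to0}\limsup_{N\to\infty}\frac{|Z\cap[N,(1+\delta)N]|}{\delta N}.$$
Suppose a series with finite positive radius of convergence is supported on a set of maximal density $\Delta$. The theorem states that every arc of its circle of convergence of angle greater than $2\pi\Delta$ contains a singularity. In particular, the circle is a natural boundary if the support has density zero.

Our first lemma says that continuation across one point makes a sequence predictable from its past.

\begin{lemma}\label{lem:predict}
Suppose that $G=\sum g_nx^n$ is holomorphic in the unit disk and at some point of the unit circle, and let $c_0>0$. There are $c,\eta>0$ such that the following holds for every $J\in\N$ and every $n$ that is sufficiently large in terms of $G$, $c_0$, and $J$.

Let $P_0,\ldots,P_{J-1}\in\C[z]$ have degree at most $\eta n$, and suppose $|P_k(i)|\leq e^{\eta n}$ for the integers $i\in[n/2,n]$. Put $\gamma_i=\sum_kP_k(i)g_{i+k}$. If $|\gamma_i|\leq e^{-c_0i}$ for all but at most $\eta n$ integers $i\in[n/2,n)$, then $|\gamma_n|\leq e^{-cn}$.
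\end{lemma}

\begin{proof}
The function $G(1/w)$ is holomorphic outside a compact set $X$, obtained from the closed unit disk by removing a small open disk centered on its boundary. The capacity of $X$ is less than $1$, so some monic polynomial $B$ has modulus less than $1$ on $X$. Choose $\kappa,\sigma\in(0,1)$ such that $|B|\leq e^{-\kappa\deg B}$ within distance $2\sigma$ of $X$.

For a multiple $m$ of $\deg B$, write $B^{m/\deg B}=\sum_{i=0}^m\beta_iw^i$. Then $\beta_m=1$ and $\sum|\beta_i|\leq C^m$ for a constant $C$. Within distance $\sigma$ of $X$, Cauchy's estimate gives $|\sum_i\beta_i\binom ikw^i|\leq(2/\sigma)^ke^{-\kappa m}$. A polynomial $P=\sum p_k\binom zk$ has $|p_k|\leq2^k\max_{0\leq i\leq k}|P(i)|$. Hence, for these $w$ and for $\deg P\leq m$,
\begin{equation}\label{eq:cheb}
\Big|\sum_i\beta_iP(i)w^i\Big|\leq(8/\sigma)^{\deg P}e^{-\kappa m}\max_{0\leq i\leq m}|P(i)|.
\end{equation}

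Fix $\delta\in(0,1/2)$ with $C^\delta\leq e^{c_0/4}$, and let $m$ be the largest multiple of $\deg B$ not exceeding $\delta n$. Assume $\eta<\delta/4$. Let $Z$ be the set of exceptional $i\in[n/2,n)$, and put $\Pi(z)=\prod_{i\in Z}(z-i)/(n-i)$. Then $\Pi(n)=1$, and $|\Pi|\leq n^{|Z|}/|Z|!\leq e^{\omega(\eta)n}$ on $[n/2,n]$. By hypothesis, the sum
$$\Sigma=\sum_{i=0}^m\beta_i\,\Pi(n-m+i)\,\gamma_{n-m+i}$$
satisfies $|\Sigma-\gamma_n|\leq e^{(\omega(\eta)-c_0/4)n}$.

On the other hand, $g_i=\frac1{2\pi\sqrt{-1}}\int G(1/w)w^{i-1}dw$, taken over a fixed curve which surrounds $X$ within distance $\min\{\sigma,\eta\}$. Insert this in $\Sigma$ and apply \eqref{eq:cheb} to each $(\Pi P_k)(n-m+z)$. We get
$$|\Sigma|=O_{J,\eta}\big(e^{(2\eta+\omega(\eta)-\kappa\delta)n}(8/\sigma)^{2\eta n}\big).$$
For $\eta$ small enough, independently of $J$, the lemma follows with $c=\frac12\min\{\kappa\delta,c_0/4\}$.
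\end{proof}

Next we treat the case in which there are only finitely many singular points. This does not require $\sum a_nx^n$ to be algebraic.

\begin{proposition}\label{prop:finite}
Let $(a_n),(g_n)\in\cH$, let $f$ have small height, and suppose that $g_n=f(n)a_n$ for almost all $n$. Let $\cP$ be a congruence class such that, for every $c>0$, we have $|a_n|>e^{-cn}$ for almost all $n\in\cP$. Then $f$ agrees with a quasi-rational function at almost all $n\in\cP$.
\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:local} with $\eta=1/20$, $u_n=a_n$, $\tilde u_n=g_n$, and $y_n=f(n)$, taking $q$ divisible by the modulus of $\cP$. Fix a class $j+q\N_0\subseteq\cP$ and a small $\delta$. For each large $N$ in this class we obtain $\phi_N$, of degree at most $m/20$, which agrees with $f$ at all but $m/10+o(m)$ of the points $N+qi$ with $0\leq i<m$.

The functions $\phi_N$ and $\phi_{N+q}$ agree at more points than the sum of their degrees, so they are equal. Thus $\phi_N$ is eventually a fixed function $\phi=P/Q$. It differs from $f$ on a set of relative upper density at most $1/10$ in the class, so it does not depend on $\delta$. Letting $\delta\to0$, we see that the support of
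$$\sum_i\big(Q(j+qi)g_{j+qi}-P(j+qi)a_{j+qi}\big)y^i$$
has maximal density at most $1/10$. This series converges in the unit disk, and by the choice of $q$ its singular points satisfy $|\arg y|\leq1/4$. By the gap theorem, its coefficients are negligible.

Hence, for almost all $n$ in the class, $Q(n)f(n)-P(n)$ is exponentially small and has height $o(n)$. It vanishes by Liouville's inequality.
\end{proof}

\begin{proposition}\label{prop:core}
Let $\sum a_nx^n\in\Qbar[[x]]$ be algebraic with finite radius of convergence $R$, and let $f$ have small height. Suppose that $G=\sum g_nx^n$ is holomorphic in $|x|<R$ and at some point of $|x|=R$, and that $g_n=f(n)a_n$ for almost all $n$. Then there is a periodic set $\cP$ such that $f$ agrees with a quasi-rational function at almost all $n\in\cP$, and $\sum_{n\notin\cP}a_nx^n$ has radius of convergence greater than $R$.
\end{proposition}

\begin{proof}
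The number $R$ is algebraic, so we may rescale and assume $R=1$. We use the notation of Proposition~\ref{prop:dioph}, with $K$ containing the values of $f$ and $d=[K:\Q]$. Take $c_0$ from \eqref{eq:Vn}, then $c$ and $\eta$ from Lemma~\ref{lem:predict}, and then $\epsilon\leq\min\{\eta,c_0/d\}$ from Proposition~\ref{prop:dioph} applied to $c$ and $\eta/2$. Finally, fix $J$ so large that $\kappa=3dr/J$ satisfies
$$\kappa\leq\min\{\eta,1\}\quad\text{and}\quad(2d+1)\omega(\kappa)<\epsilon/2.$$
Add a set of density zero to the exceptional set of Proposition~\ref{prop:dioph}. We get a set $\cE$ of upper density at most $\eta/2$ such that, for $n\notin\cE$ and $0\leq k<J$, we have $g_{n+k}=f(n+k)a_{n+k}$ and $h(f(n+k))=o(n)$.

\textbf{Step 1:} we construct an auxiliary recurrence.

Let $N$ be large and $D=\lfloor\kappa N\rfloor$. For polynomials $P_k=\sum_{l<D}p_{kl}\binom zl$ with $p_{kl}\in\Z$, put
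$$\gamma_n=\sum_{k<J}P_k(n)g_{n+k},\qquad b(n)=\sum_{k<J}P_k(n)f(n+k)\,e_1M_k(n)\in K^r,$$
where $e_1=(1,0,\ldots,0)$ and $M_0=I$. Then $\gamma_n=b(n)Y(n)$ for large $n\notin\cE$.

We require that $b(n)=0$ for $n\in[N/2,N]\setminus\cE$. These are at most $rN$ linear equations over $K$ in the $p_{kl}$, each of height at most $(\omega(\kappa)+o(1))N$. Clear denominators in each equation and expand in an integral basis of $K$. We get at most $drN$ equations in $JD\geq2drN$ unknowns, with integer coefficients bounded by $e^{(2d\omega(\kappa)+o(1))N}$. Siegel's lemma \cite[Lemma~2.9.1]{BG06} gives a non-zero solution satisfying a bound of the same form.

For $n\geq N$, $0\leq i\leq n$, and $l<D$, we have $\binom il\leq e^{\omega(\kappa)n}$. So, if $N$ is large enough, then for every $n\geq N$,
\begin{equation}\label{eq:auxbounds}
\deg P_k\leq\eta n,\qquad\max_{0\leq i\leq n}|P_k(i)|\leq e^{\epsilon n/2},\qquad|\cE\cap[0,n]|\leq\eta n,
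\end{equation}
and $h(b(n))\leq\epsilon n$ if $n\notin\cE$. We fix such an $N$ and the polynomials $P_k$.

\textbf{Step 2:} we show that $(g_n)\in\cH$.

We prove by induction that $|\gamma_n|\leq e^{-c_0n}$ for all $n\geq N/2$ outside $\cE$. For $n\leq N$ this holds by construction. Let $n>N$. The induction hypothesis, \eqref{eq:auxbounds}, and Lemma~\ref{lem:predict} give
\begin{equation}\label{eq:gamma}
|\gamma_n|\leq e^{-cn},
\end{equation}
whether or not $n\in\cE$. If $n\notin\cE$, then Proposition~\ref{prop:dioph} forces $b(n)\in V_n$. By \eqref{eq:Vn}, $|\gamma_n|\leq e^{d\epsilon n-2c_0n}\leq e^{-c_0n}$. This completes the induction.

Thus \eqref{eq:gamma} holds for every $n>N$. The non-zero operator $\sum_kx^{J-k}P_k(\theta-k)$, where $\theta=x\,d/dx$, therefore maps $G$ to a function holomorphic on $|x|<e^c$. It follows that $G$ extends across every point of the unit circle at which the leading coefficient of this operator does not vanish.

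\textbf{Step 3:} we identify $f$.

Let $\cP$ be the union of the classes $j$ modulo $L$ on which $(a_n)$ is not negligible. For such $j$, no non-zero polynomial multiple of $e_1$ lies in $\cN_j$. So $e_1\notin V_n$ for all large $n\in\cP$. Proposition~\ref{prop:dioph} with $b=e_1$ shows that, for every $c'>0$, we have $|a_n|>e^{-c'n}$ for almost all $n\in\cP$. Now apply Proposition~\ref{prop:finite} to each class of $\cP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the periodic sets $\cP$, the empty set included, on which $f$ agrees with a quasi-rational function at almost all $n$. The series $A_{\cP}=\sum_{n\notin\cP}a_nx^n$ is a linear combination of series $A(\zeta x)$ with $\zeta$ a root of unity. So it is algebraic, and its radius of convergence $R_{\cP}$ is either infinite or the modulus of a singularity of a fixed differential equation for $A$. We can therefore choose $\cP$ with $R_{\cP}$ maximal.

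Let $f^*$ be quasi-rational, equal to $f$ at almost all $n\in\cP$, and zero outside $\cP$. Put $G=\sum(f(n)-f^*(n))a_nx^n$. If $G$ is a polynomial, then (ii) holds. Suppose it is not. Its coefficients lie in a number field and have height $O(n)$, by (H2) and Eisenstein's theorem. So its radius of convergence $R^*$ is finite and positive.

By (H2), $G$ is the sum of a series supported on a set of density zero and a series with radius of convergence at least $R_{\cP}$. If $R^*<R_{\cP}$, the gap theorem gives (i). Now suppose $R^*\geq R_{\cP}$. If $G$ were holomorphic at some point of $|x|=R_{\cP}$, then Proposition~\ref{prop:core}, applied to $A_{\cP}$, would let us enlarge $\cP$ and increase $R_{\cP}$. So (i) holds in this case too. Since $F-G$ is D-finite, $F$ is D-finite in case (ii) and is not D-finite in case (i).

Finally, suppose that $A$ is stable, that $h(f(n))=o(n)$, and that $F$ extends across a point of $|x|=R$. By stability, the set given by Proposition~\ref{prop:core} for $F$ is all of $\N_0$. So $f$ agrees with a quasi-rational $f^*$ at almost all $n$. The series $G=\sum(f(n)-f^*(n))a_nx^n$ is then supported on a set of density zero. It also extends across some point of $|x|=R$, because $F-G$ is D-finite. If $f(n)\neq f^*(n)$ infinitely often, stability and Liouville's inequality show that $G$ has radius of convergence exactly $R$. This contradicts the gap theorem. Hence $f$ is quasi-rational.
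\end{proof}

To deduce Theorem~\ref{thm:RW}, we need to verify the height condition for thin sets.

\begin{lemma}\label{lem:thin}
Let $(u_n)$ be a non-degenerate linear recurrence sequence of integers, not eventually zero, and let $S$ be thin. There is a finite product $\mu$ of rational powers of primes of $S$ such that $n\mapsto|u_n|_S\mu^{-n}$ has small height. If $S$ is finite, its height is $o(n)$.
\end{lemma}

\begin{proof}
Ignoring finitely many terms, we have $u_n=\sum_iP_i(n)\alpha_i^n\neq0$. By \cite[Example~2.6 and Corollary~3.2]{BHN}, which rest on the Subspace Theorem, $|u_n|_p=\mu_p^ne^{o(n)}$ for each prime $p$, where $\mu_p=\max_i|\alpha_i|_v$ for $v\mid p$. Let $S_0$ be the finite set of primes below a place at which some $\alpha_i$, or some non-zero coefficient of a $P_i$, is not a unit. Put $\mu=\prod_{p\in S\cap S_0}\mu_p$. The case of finite $S$ follows.

In general, $h(|u_n|_{S\setminus S_0})\leq\log|u_n|=O(n)$, so it suffices to show that
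\begin{equation}\label{eq:average}
\sum_{p\in S\setminus S_0}\ \sum_{n\leq N}\ord_p(u_n)\log p=o(N^2).
\end{equation}
By a theorem of Schmidt \cite{Sch99}, the number of zeros of a non-zero non-degenerate recurrence sequence is bounded in terms of its order. So there is $B\geq2$ such that the values of the functions $t^k\alpha_i^t$, with $0\leq k\leq\deg P_i$, at any $B$ distinct integers form a matrix of full column rank.

Let $p\notin S_0$, and suppose that $p^e$ divides $u_{n_1},\ldots,u_{n_B}$ with $n_1<\cdots<n_B$. Take a non-zero maximal minor $\Delta$ of this matrix at the points $t=n_l-n_1$. Its height is $O(n_B-n_1)$. The sequence $t\mapsto u_{n_1+t}$ is a combination of the $t^k\alpha_i^t$ in which some coefficient is a unit at $v\mid p$. So Cramer's rule gives $|\Delta|_v\leq p^{-e}$. By Liouville's inequality, $n_B-n_1\gg e\log p$, uniformly in $p$ and $e$.

Only prime powers with $e\log p=O(N)$ can divide a term $u_n$ with $n\leq N$, and each of them divides $O(N/(e\log p))$ such terms. Summing over $e$, the inner sum in \eqref{eq:average} is $O(N\log N)$. Since $S$ is thin, only $o(N/\log N)$ primes contribute.
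\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RW}]
Let $S^*$ be whichever of $S$ and its complement is thin. For $u_n\neq0$, the product formula shows that $|u_n|_S|u_n|$ equals $\pm|u_n|_{S^*}u_n$ or $|u_n|_{S^*}^{-1}$, respectively. Choose $L$ such that each sequence $(u_{Lm+j})_m$ is eventually zero or non-degenerate.

On a class of the first kind, put $a_n=0$ and $f(n)=1$. On a class of the second kind, take $\mu_j$ from Lemma~\ref{lem:thin} for $S^*$, and put $a_{Lm+j}=\mu_j^mu_{Lm+j}$ or $\mu_j^{-m}$, respectively. Up to a polynomial, we then have $F_{u,S}=\sum f(n)a_nx^n$, where $\sum a_nx^n$ is rational and $f$ has small height. Moreover, for a fixed $k\in\N$ and all large $n$, the number $f(n)^k$ is a product of integer powers of primes of $S^*$.

Suppose that $\phi\in\Qbar(z)$ agrees with $f$ at almost all points of a congruence class. Then $\phi^k\in\Q(z)$. If $\phi$ is not constant, Chebotarev's theorem shows that the numerator or denominator of $\phi^k$ has a root modulo $p$ for a set of primes $p$ of positive density. For a large such $p\notin S^*$, we get $\ord_p\phi(n)^k\neq0$ on a subprogression, which is impossible. So $\phi$ is constant. The function $f^*$ of Theorem~\ref{thm:main} is therefore eventually periodic, and $\sum f^*(n)a_nx^n$ is rational. This proves the first assertion.

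Now let $(u_n)$ be non-degenerate and take $L=1$. Then $\sum a_nx^n$ is stable by \cite[Corollary~3.2]{BHN}. In the proof of Theorem~\ref{thm:main}, we may thus take $\cP$ to be either empty or $\N_0$. In the first case $f^*=0$, and we are done. In the second case, $f$ takes finitely many values outside a set of density zero. For $p\notin S_0$, with $S_0$ as in Lemma~\ref{lem:thin}, the sequence $\sum P_i(n)\alpha_i^n$ is periodic modulo $p$. So if $p$ divides one of its terms, it divides those in a whole progression. Hence only finitely many primes of $S^*$ divide a non-zero term, and $h(f(n))=o(n)$. The last assertion of Theorem~\ref{thm:main} finishes the proof.
\end{proof}

\section{Further applications}
Since $f$ may be any sequence of signs, Theorem~\ref{thm:main} applies to the absolute values of the coefficients of an algebraic function.

\begin{corollary}
Let $\sum a_nx^n\in\Qbar[[x]]$ be algebraic with real coefficients. If there is a periodic sequence of signs $\varepsilon_n$ with $\varepsilon_na_n\geq0$ for all large $n$, then $\sum|a_n|x^n$ is algebraic. Otherwise it is the sum of an algebraic series and a series whose circle of convergence is a natural boundary.
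\end{corollary}

\begin{proof}
Multiplying the coefficients by an eventually periodic function preserves algebraicity. This gives the first assertion. For the second, write $|a_n|=f(n)a_n$ with $f(n)=\pm1$. The function $f^*$ of Theorem~\ref{thm:main} is eventually periodic with values in $\{0,\pm1\}$. In case (ii), replacing its zero values by $1$ would give a sequence $\varepsilon_n$ as above. So case (i) holds.
\end{proof}

\begin{example}
Let $S$ be a non-empty set of primes of density zero among the primes. Then
$$\sum_n\left|\binom{2n}n\right|_S\binom{2n}nx^n$$
has the circle of radius $1/4$ as a natural boundary. Indeed, every prime power dividing $\binom{2n}n$ is at most $2n$, so $f(n)=|\binom{2n}n|_S$ has height $o(n)$. If $f$ were quasi-rational, it would be eventually periodic, as in the proof of Theorem~\ref{thm:RW}. This is false, because $p^k$ divides $\binom{2n}n$ for $n=p^k-1$.
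\end{example}

For the functions $f$ considered in \cite{BHN}, Proposition~\ref{prop:finite} lets us go beyond algebraic series and algebraic coefficients.

\begin{theorem}\label{thm:Dfinite}
Let $\sum a_nx^n\in\C[[x]]$ be D-finite and stable with radius of convergence $R$, and let $f$ be an almost quasi-polynomial which is not a quasi-polynomial. Then the circle of radius $R$ is a natural boundary of $F=\sum f(n)a_nx^n$.
\end{theorem}

\begin{proof}
We may assume $R=1$. Suppose that $F$ extends across an arc. We use the rotation argument from Steps 1 and 2 of the proof of \cite[Theorem~2.14]{BHN}. Choose a modulus $q$ such that $f$ is eventually a polynomial on all classes except $j_1,\ldots,j_b$, where $2\pi b/q$ is less than the length of the arc. Put $\zeta=e^{2\pi\sqrt{-1}/q}$. Then $f(n)\prod_{l}(\zeta^n-\zeta^{j_l})$ is a quasi-polynomial, so
$$F(\zeta^bx)+\sum_{k<b}c_kF(\zeta^kx)$$
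is D-finite for some constants $c_k$. Hence, for all but finitely many $x$ on the unit circle, holomorphy at $x,\zeta x,\ldots,\zeta^{b-1}x$ implies holomorphy at $\zeta^bx$. Going once around the circle, we find that $(f(n)a_n)\in\cH$.

By Proposition~\ref{prop:finite}, $f$ agrees with a quasi-rational function at almost all $n$. The last paragraph of the proof of Theorem~\ref{thm:main} then shows that $f$ is quasi-rational. By Remark~\ref{rem:recover} it is a quasi-polynomial, a contradiction.
\end{proof}

\begin{remark}
We have not been able to prove the common generalization of Theorems~\ref{thm:main} and~\ref{thm:Dfinite}, in which $A$ is any stable D-finite series and $f$ is any function satisfying (H1) and $h(f(n))=o(n)$. Our proof of Proposition~\ref{prop:dioph} needs Lemma~\ref{lem:system}(b) and Corollary~\ref{cor:span}(a), and both of these use algebraicity. Our results also leave Question~\ref{q:RW} unanswered when neither $S$ nor its complement is thin.
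\end{remark}

\end{document}
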